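\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\vfi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\cS}{\EuScript{S}}
\newcommand{\cP}{\EuScript{P}}
\newcommand{\cZ}{\EuScript{Z}}
\newcommand{\M}{\EuScript{M}}

\title[A short proof of large deviation bounds]
{A short proof of the large deviation bounds for non-uniformly expanding maps}
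\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the large deviation bounds of
Ara\'ujo and Pacifico for maps with a non-flat critical or singular set. We
condition Lebesgue measure on the deviation set, change variables and apply
Jensen's inequality. The singular set is handled by one estimate on the
preimages of a point. This argument needs no hyperbolic times, distortion
estimates or infinite partitions. It applies to $C^1$ maps without assuming
expansion or slow recurrence, and the error term is explicit. We then deduce
the exponential decay of deviations from the equilibrium states of a
non-uniformly expanding map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The long-term statistics of a smooth map $f$ of a compact manifold $M$ are
recorded by the time averages
\[
\frac1nS_n\vfi(x)=\frac1n\sum_{j=0}^{n-1}\vfi(f^j(x))
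\]
of continuous functions $\vfi$. For many chaotic systems, and for Lebesgue
almost every $x$, these converge to the integral of $\vfi$ against one of
finitely many physical measures. The theory of large deviations asks for the
volume of the set of points whose average at time $n$ is still far from such a
limit.

For uniformly hyperbolic systems the answer was given by Young \cite{Yo} and
Kifer \cite{Ki}. The volume decays exponentially, at a rate determined by the
difference between entropy and volume growth over invariant measures. Ara\'ujo
and Pacifico \cite{AP} obtained bounds of this form for the non-uniformly
expanding maps of Alves, Bonatti and Viana \cite{ABV}, allowing critical points
and singularities. Varandas \cite{Va} later treated weak Gibbs reference
measures, with an upper bound that involves the tail of the first hyperbolic
time. For systems modelled by towers and H\"older observables see \cite{MN,RY}.
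In the $C^1$ setting, without singularities, there are related results for
expanding maps \cite{Ke,CE}, non-uniformly expanding maps \cite{AS} and
partially hyperbolic attractors \cite{CYZ}.

The proofs in \cite{AP,Va} cover the deviation set by dynamical balls and
estimate the volume of each ball by controlling distortion. Near the singular
set this is delicate. In the corrected version of \cite{AP} it involves
hyperbolic times, a covering lemma, and a countable partition that has to be
perturbed. We show that these steps can be omitted. The upper bound only
requires an estimate for the \emph{integral} of the Jacobian over a cylinder,
and this comes from the change of variables formula.

\subsection{Statement of the results}

Let $M$ be a compact Riemannian manifold without boundary, of dimension $N$,
with distance $d$ and normalized volume $\Leb$. Let $f:M\to M$ be a Borel map
which is a $C^1$ local diffeomorphism outside a closed set $\cS$. Put
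\[
\rho(x)=\min\{1,d(x,\cS)\},\qquad J=\log|\det Df|,\qquad
\psi=\log\|Df^{-1}\|,
\]
with $\rho\equiv1$ if $\cS=\emptyset$. We always assume that there are $B>1$
and $\beta>0$ such that
\begin{equation}\tag{S1}\label{S1}
\|Df(x)\|\le B\rho(x)^{-\beta}\quad\text{and}\quad
\|Df(x)^{-1}\|\le B\rho(x)^{-\beta}\qquad\text{for }x\notin\cS.
\end{equation}
This is the first of the three non-flatness conditions of \cite{ABV,AP}. It is
automatic if $\cS=\emptyset$. Taking $\cS$ closed is no restriction, since its
closure defines the same $\rho$. We fix the constants
\[
\gamma=2\beta+1,\qquad K=\gamma N+1 .
\]

For $0<\delta\le1/2$ let $\xi_\delta:\RR\to[0,1]$ be a smooth function equal to
$1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$, and let
$\Delta_\delta=-\log\big(\xi_\delta(\rho)\rho+1-\xi_\delta(\rho)\big)$. This is
a continuous function $M\to[0,\infty]$. It equals $|\log\rho|$ where
$\rho\le\delta$, vanishes where $\rho\ge2\delta$, and satisfies
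\begin{equation}\label{e-Delta}
\Delta_\delta\le|\log\rho|\le\Delta_\delta+|\log\delta| .
\end{equation}
For $\epsilon\ge0$ we write
$A_n(\epsilon,\delta)=\{x:S_n\Delta_\delta(x)\le n\epsilon\}$.

Let $\M_f$ be the set of invariant probability measures and $\M_f^e$ the set of
ergodic ones. We write $\nu(g)=\int g\,d\nu$, and $h_\nu(f)$ is the
Kolmogorov--Sinai entropy. With
$B(x,n,r)=\{y:d(f^jx,f^jy)<r\text{ for }0\le j<n\}$, let $h_{\Leb}(f,\nu)$ be
the $\nu$-essential supremum of
\[
h_{\Leb}(f)(x)=\sup_{r>0}\,\limsup_{n\to\infty}-\frac1n\log\Leb B(x,n,r).
\]

\begin{maintheorem}\label{thmA}
Let $f$ be a $C^1$ local diffeomorphism outside $\cS$ satisfying \eqref{S1},
let $\vfi:M\to\RR$ be continuous and let $c\in\RR$.
\begin{enumerate}
\item For every $\nu\in\M_f^e$ with $\nu(\vfi)>c$ and
$h_{\Leb}(f,\nu)<\infty$,
\[
\liminf_{n\to\infty}\frac1n\log\Leb\{S_n\vfi>nc\}\ge
h_\nu(f)-h_{\Leb}(f,\nu).
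\]
\item If $\cS=\emptyset$, then
\[
\limsup_{n\to\infty}\frac1n\log\Leb\{S_n\vfi\ge nc\}\le
\sup\{h_\nu(f)-\nu(J):\nu\in\M_f,\ \nu(\vfi)\ge c\}.
\]
\item In general, for all $\epsilon\ge0$ and $0<\delta\le1/2$,
\begin{multline*}
\limsup_{n\to\infty}\frac1n\log
\Leb\big(\{S_n\vfi\ge nc\}\cap A_n(\epsilon,\delta)\big)\\
\le2K\epsilon+\sup\{h_\nu(f)-\nu(J):\nu\in\M_f,\ \nu(\vfi)\ge c,\
\nu(\Delta_\delta)\le\epsilon\}.
\end{multline*}
\end{enumerate}
\end{maintheorem}

This contains the main theorem of \cite{AP}, which is also called Theorem~A
there. In item (1) the hypothesis $h_{\rm top}(f)<\infty$ of \cite{AP} only
serves to exclude the expression $\infty-\infty$; under it, measures with
$h_{\Leb}(f,\nu)=\infty$ contribute $-\infty$ to the lower bound. To obtain
item (3) of \cite{AP} with a prescribed error $\eta>0$, take
$\epsilon=\eta/(2K)$ and any $\delta$. The other hypotheses of \cite{AP} are
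not needed for Theorem~\ref{thmA}.

Those hypotheses return when one wants a negative bound. We call $\cS$
\emph{non-flat} if it is empty or if, besides \eqref{S1},
\begin{equation}\tag{S2--S3}\label{S2}
\max\{|\psi(x)-\psi(y)|,\,|J(x)-J(y)|\}\le B\,\frac{d(x,y)}{\rho(x)^\beta}
\quad\text{whenever } d(x,y)<\rho(x)/2 .
\end{equation}
The map is \emph{non-uniformly expanding} if, for some $c_0>0$, we have
$\limsup\frac1nS_n\psi\le-c_0$ Lebesgue almost everywhere. It has \emph{slow
recurrence} if for each $\epsilon>0$ there is $\delta$ such that
$\limsup\frac1nS_n\Delta_\delta<\epsilon$ Lebesgue almost everywhere. A measure
$\nu\in\M_f$ is \emph{weak expanding} if $\limsup\frac1nS_n\psi\le0$ holds
$\nu$-almost everywhere. The \emph{equilibrium states} are the elements of
\[
\EE=\{\nu\in\M_f:\log\rho\in L^1(\nu),\ h_\nu(f)=\nu(J)\}.
\]
This set is the union of the families
$\EE_{\epsilon,\delta}=\{\nu\in\EE:\nu(\Delta_\delta)\le\epsilon\}$ used in
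\cite{AP}. Given a continuous $\vfi$, a number $\omega>0$ and $\FF\subset\EE$,
put
\[
B_n(\FF)=\Big\{x:\Big|\frac1nS_n\vfi(x)-\nu(\vfi)\Big|>\omega
\text{ for all }\nu\in\FF\Big\}.
\]

\begin{maintheorem}\label{thmB}
Suppose that $\cS$ is non-flat, that $f$ is non-uniformly expanding with slow
recurrence, and that every element of $\EE$ is weak expanding. Fix $\vfi$ and
$\omega$.
\begin{enumerate}
\item For every $\delta$ and all sufficiently small $\epsilon>0$,
\[
\limsup_{n\to\infty}\frac1n\log
\Leb\big(A_n(\epsilon,\delta)\cap B_n(\EE_{\epsilon,\delta})\big)<0.
\]
\item More generally, let $(\epsilon_i,\delta_i)_{i\ge1}$ be any sequence with
$\epsilon_i\to0$, and let $\FF=\bigcap_i\EE_{\epsilon_i,\delta_i}$. Then for
some $k$
\[
\limsup_{n\to\infty}\frac1n\log
\Leb\Big(B_n(\FF)\cap\bigcap_{i\le k}A_n(\epsilon_i,\delta_i)\Big)<0.
\]
\end{enumerate}
\end{maintheorem}

Item (1) gives Theorem~B of \cite{AP}. Item (2) allows the pairs furnished by
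slow recurrence, as in \cite[Section 5.2]{AP}. If each
$M\setminus A_n(\epsilon_i,\delta_i)$ has exponentially small volume, it
follows that $B_n(\FF)$ does too. The separate results of \cite{AP} on
partially hyperbolic diffeomorphisms are not treated here.

\subsection{Comments and organization of the paper}

If $\cS=\emptyset$, the whole mechanism is the following. Take a finite
partition $\cP$ such that $f$ is injective on each atom. Then $f^n$ is
injective on each atom $Q$ of $\cP^n=\bigvee_{j=0}^{n-1}f^{-j}\cP$, so
$\int_Qe^{S_nJ}d\Leb\le1$. By Jensen's inequality, the normalized volume
$\sigma$ on any set $E$ satisfies
\[
\log\Leb(E)\le H_\sigma(\cP^n)-\sigma(S_nJ),
\]
and it remains to divide by $n$ and pass to the limit. If $\cS\ne\emptyset$,
there may be no such partition. We show that the same inequality holds for
every sufficiently fine \emph{finite} partition once $J$ is replaced by
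$J-K\Delta_\delta$. This observation is the main point of the paper.

The tools are classical. Bounding the probability of an event through the
entropy of the conditioned measure is an idea of Csisz\'ar \cite{Cs};
conditioned volumes are used in smooth dynamics, for instance, by Burguet
\cite{Bu}. The passage to the limit is a form of Misiurewicz's argument
\cite{Mi}, on which \cite{Yo,AP} also rely. Lemma~\ref{le-john} is a version of
John's injectivity theorem for quasi-isometries \cite{Jo}. Item (1) of
Theorem~\ref{thmA} is due to Young \cite{Yo} for continuous maps. We follow her
argument and prove the part of Katok's entropy formula \cite{Ka} that it needs,
because $f$ may be discontinuous.

Section~\ref{s-ex} gives examples. The proof of Theorem~\ref{thmA} occupies
Sections~\ref{s-pre} and~\ref{s-ld}, and Theorem~\ref{thmB} is deduced in
Section~\ref{s-neg}. We quote only textbook facts.

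\section{Examples of application}\label{s-ex}

\subsection{Local diffeomorphisms and analytic maps}
Theorem~\ref{thmA} applies to every $C^1$ local diffeomorphism of $M$. It also
applies to every real-analytic map of a compact real-analytic manifold, with
$\cS$ the critical set. Indeed, \L ojasiewicz's inequality bounds $|\det Df|$
from below by a constant times a power of $\rho$, and
$\|Df^{-1}\|\le\|Df\|^{N-1}/|\det Df|$.

\subsection{The Gauss map}
Let $M=\RR/\ZZ$, $\cS=\{0\}$, $f(0)=0$ and $f(x)=1/x\bmod1$ for $0<x<1$. Here
$J=-\psi=-2\log x\ge0$, so $\cS$ is non-flat and all elements of $\EE$ are weak
expanding. Birkhoff's theorem for the Gauss measure gives non-uniform expansion
and slow recurrence, so both theorems apply. Every point has infinitely many
preimages, hence $f$ cannot be injective on all atoms of a finite partition.

\section{Preimages and volume estimates}\label{s-pre}

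We use two elementary facts. First, a ball of radius $r\le1$ has volume at
least $v r^N$, where $v>0$ depends only on $M$. The second is \emph{path
lifting}: if $B(x,r)\cap\cS=\emptyset$ and $\|Df^{-1}\|\le L$ on $B(x,r)$, then
every $C^1$ path that starts at $f(x)$ and has length $\ell<r/L$ lifts to a
path in $B(x,r)$ starting at $x$. Indeed, a partial lift has length at most
$L\ell<r$, so it converges to a point of the ball and can be continued.

\subsection{Counting preimages}

\begin{lemma}\label{le-john}
There is $\kappa\in(0,1/2)$ such that, if $x\notin\cS$, $x'\ne x$ and
$f(x')=f(x)$, then $d(x,x')\ge\kappa\rho(x)^\gamma$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(x)$ and $y=f(x)$. On $V=B(x,\rho/2)$ both $\|Df\|$ and
$\|Df^{-1}\|$ are at most $L=B(2/\rho)^\beta$. Suppose that $f(x')=y$ and
$d(x,x')<\kappa\rho^\gamma$. A minimizing geodesic from $x$ to $x'$ lies in
$V$, and $f$ maps it to a loop $\alpha$ at $y$ of length at most
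$L\kappa\rho^\gamma\le2^\beta B\kappa$.

If $\kappa$ is small, depending only on $M$, $B$ and $\beta$, then $\alpha$
lies in a normal ball around $y$ on which the derivatives of $\exp_y$ and its
inverse have norm at most $2$. The loops
$\alpha_s=\exp_y(s\exp_y^{-1}\alpha)$, $0\le s\le1$, then have length at most
$4L\kappa\rho^\gamma$. This is less than $\rho/(2L)$ if we also require
$8\cdot4^\beta B^2\kappa<1$. So each $\alpha_s$ lifts to a path in $V$ starting
at $x$.

By the monodromy theorem \cite[Theorem 4.10]{Fo}, if all paths of a homotopy
with fixed endpoints lift from a given point under a local homeomorphism of
Hausdorff spaces, then the lifts end at the same point. The lift of $\alpha_0$
ends at $x$ and that of $\alpha_1$ ends at $x'$. Thus $x'=x$.
\end{proof}

\begin{lemma}\label{le-count}
For each $\delta$ there is $r_\delta>0$ such that, for every $P\subset M$ of
diameter less than $r_\delta$ and every $y\in M$,
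\[
\sum_{x\in P\setminus\cS,\ f(x)=y}e^{-K\Delta_\delta(x)}\le1 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le-john}, the balls $B(x,\kappa\rho(x)^\gamma/2)$ with
$x\in f^{-1}(y)\setminus\cS$ are pairwise disjoint. Adding their volumes gives
$\sum\rho(x)^{\gamma N}\le C$, where $C=(2/\kappa)^N/v$. Put
$t=\min\{\delta,1/C\}$ and $r_\delta=\kappa t^\gamma$.

If the sum in the statement has at most one term, there is nothing to prove.
Otherwise Lemma~\ref{le-john} shows that $\rho(x)<t$ for each of its terms.
Then $e^{-K\Delta_\delta(x)}=\rho(x)^K\le t\rho(x)^{\gamma N}$, and the sum is
at most $tC\le1$.
\end{proof}

\subsection{The volume of an arbitrary set}

Fix $\delta$. Let $w=J-K\Delta_\delta$ outside $\cS$ and $w=-\infty$ on $\cS$.
By \eqref{S1} and \eqref{e-Delta} there is a constant $C_\delta$ with
\begin{equation}\label{e-J}
|J|\le N\log B+N\beta|\log\rho|\le C_\delta+K\Delta_\delta .
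\end{equation}
In particular $S_nw$ is bounded on $A_n(\epsilon,\delta)$.

\begin{proposition}\label{pr-vol}
Let $\cP$ be a finite Borel partition whose atoms have diameter less than
$r_\delta$. Let $E\subset A_n(\epsilon,\delta)$ be a Borel set of positive
volume and $\sigma=\Leb(\,\cdot\,\cap E)/\Leb(E)$. Then
\[
\log\Leb(E)\le H_\sigma(\cP^n)-\sigma(S_nw).
\]
\end{proposition}

\begin{proof}
For $P\in\cP$ and a Borel function $g\ge0$, the change of variables formula and
Lemma~\ref{le-count} give
\[
\int_Pe^{w}\,(g\circ f)\,d\Leb
=\int g(y)\sum_{x\in P\setminus\cS,\ f(x)=y}e^{-K\Delta_\delta(x)}\,d\Leb(y)
\le\int g\,d\Leb .
\]
Applying this $n$ times, we get $\int_Qe^{S_nw}d\Leb\le1$ for every
$Q\in\cP^n$. Hence, if $\cP^n(x)$ denotes the atom containing $x$,
\[
\int\sigma(\cP^n(x))\,e^{S_nw(x)}\,d\sigma(x)
=\sum_{Q\in\cP^n}\sigma(Q)\int_Qe^{S_nw}\,d\sigma\le\frac1{\Leb(E)} .
\]
By Jensen's inequality, the logarithm of the left side is at least
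$-H_\sigma(\cP^n)+\sigma(S_nw)$.
\end{proof}

\section{Conditioned volume and large deviations}\label{s-ld}

The upper bounds in Theorems~\ref{thmA} and~\ref{thmB} both come from the
following statement, in which no observable appears.

\begin{theorem}\label{th-limit}
Let $n_k\to\infty$, and let $E_k\subset A_{n_k}(\epsilon,\delta)$ be Borel sets
of positive volume. Let $\sigma_k$ be the normalized volume on $E_k$, and
suppose that
\[
\mu_k=\frac1{n_k}\sum_{j=0}^{n_k-1}f^j_*\sigma_k\longrightarrow\nu
\]
in the weak$^*$ topology. Then $\nu\in\M_f$, $\nu(\Delta_\delta)\le\epsilon$
and
\[
\limsup_{k\to\infty}\frac1{n_k}\log\Leb(E_k)\le h_\nu(f)-\nu(J)+2K\epsilon .
\]
\end{theorem}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{th-limit}]
Recall that $\mu_k(g)\to\nu(g)$ for every bounded Borel function $g$ that is
continuous at $\nu$-almost every point. By truncation,
$\liminf\mu_k(g)\ge\nu(g)$ if such a $g$ is only bounded below.

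Since $\mu_k(\Delta_\delta)\le\epsilon$, we get
$\nu(\Delta_\delta)\le\epsilon$. Thus $\nu(\cS)=0$, and $J\in L^1(\nu)$ by
\eqref{e-J}. If $g$ is continuous, then $g\circ f$ is continuous outside $\cS$,
so $\nu(g\circ f-g)=\lim\mu_k(g\circ f-g)=0$. Hence $\nu$ is invariant. The
function $J+K\Delta_\delta$ is continuous outside $\cS$ and bounded below, and
$-w=2K\Delta_\delta-(J+K\Delta_\delta)$. Therefore
\begin{equation}\label{e-w}
\limsup_{k\to\infty}\mu_k(-w)\le2K\epsilon-\nu(J+K\Delta_\delta)
\le2K\epsilon-\nu(J).
\end{equation}

Choose a finite partition $\cP$ into sets of diameter less than $r_\delta$ with
$\nu(\partial\cP)=0$, and fix $q\ge1$. Dropping the index $k$, we have
\begin{equation}\label{e-H}
H_\sigma(\cP^n)=\sum_{j=0}^{n-1}H_{f^j_*\sigma}(\cP\mid f^{-1}\cP^{n-1-j})
\le nH_\mu(\cP\mid f^{-1}\cP^q)+q\log\#\cP .
\end{equation}
The equality is the chain rule, with $\cP^0$ trivial. For the inequality, bound
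each of the last $q$ terms by $\log\#\cP$ and each other term by
$H_{f^j_*\sigma}(\cP\mid f^{-1}\cP^q)$. Then use that conditional entropy is
nonnegative and concave as a function of the measure.

The orbit of $\nu$-almost every point avoids $\cS\cup\partial\cP$. Such a point
is interior to its atom of $\cP^{q+1}$, so $\mu_k(Q)\to\nu(Q)$ for all
$Q\in\cP^{q+1}$. Now Proposition~\ref{pr-vol}, \eqref{e-w} and \eqref{e-H} give
\[
\limsup_{k\to\infty}\frac1{n_k}\log\Leb(E_k)
\le H_\nu(\cP\mid f^{-1}\cP^q)-\nu(J)+2K\epsilon .
\]
As $q\to\infty$, the first term on the right tends to
$h_\nu(f,\cP)\le h_\nu(f)$; see \cite[Theorem 4.14]{Wa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}, items (2) and (3)]
We may assume that the upper limit in item (3) is not $-\infty$. Choose
$n_k\to\infty$ along which it is attained, and let
$E_k=\{S_{n_k}\vfi\ge n_kc\}\cap A_{n_k}(\epsilon,\delta)$. After passing to a
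subsequence, $\mu_k$ converges to some $\nu$. Since $\mu_k(\vfi)\ge c$, we have
$\nu(\vfi)\ge c$, and Theorem~\ref{th-limit} gives item (3). If
$\cS=\emptyset$, then $\Delta_\delta=0$, and item (2) is the case $\epsilon=0$.
\end{proof}

\subsection{Lower bound}

We use Fano's inequality \cite[Section 2.10]{CT}: if $\cP$ and $\cZ$ are finite
partitions, and $\cP(x)$ is a function of $\cZ(x)$ outside a set of
$\nu$-measure at most $t\le1/2$, then
\[
H_\nu(\cP\mid\cZ)\le\tau(t):=-t\log t-(1-t)\log(1-t)+t\log\#\cP .
\]

\begin{proof}[Proof of Theorem~\ref{thmA}, item (1)]
Fix $a>h_{\Leb}(f,\nu)$, $c'\in(c,\nu(\vfi))$, $t\in(0,1/2)$ and a finite Borel
partition $\cP$. Choose a compact subset of each atom so that their union $W$
has $\nu(W)>1-t/2$. Take $r>0$ so small that these compact sets are more than
$4r$ apart, and that $d(x,y)<r$ implies $|\vfi(x)-\vfi(y)|<c'-c$. By Birkhoff's
theorem and the choice of $a$, the set
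\[
G_n=\{x:S_n\vfi(x)>nc',\ \Leb B(x,n,r)\ge e^{-na}\}
\]
has $\nu(G_n)>1-t/2$ for large $n$. Let $F\subset G_n$ be a maximal set for
which the balls $B(z,n,r)$, $z\in F$, are pairwise disjoint. It is finite, and
\[
\Leb\{S_n\vfi>nc\}\ge\#F\cdot e^{-na}.
\]

By maximality, the balls $B(z,n,2r)$, $z\in F$, cover $G_n$. So there is a
Borel partition $\cZ$ consisting of $M\setminus G_n$ and of at most $\#F$ sets
$Z$, each contained in one of these balls. For $j<n$, the image $f^j(Z)$ meets
at most one of the compact sets. Thus $\cZ(x)$ determines $\cP(f^jx)$ for
$x\in G_n\cap f^{-j}W$, a set of measure greater than $1-t$. By Fano's
inequality,
\[
nh_\nu(f,\cP)\le H_\nu(\cP^n)
\le H_\nu(\cZ)+\sum_{j=0}^{n-1}H_\nu(f^{-j}\cP\mid\cZ)
\le\log(2\#F)+n\tau(t).
\]
The lower limit in item (1) is therefore at least $h_\nu(f,\cP)-\tau(t)-a$. Let
$t\to0$ and $a\to h_{\Leb}(f,\nu)$, and take the supremum over $\cP$.
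\end{proof}

The proof of Theorem~\ref{thmA} is complete.

\section{Strictly negative upper bound}\label{s-neg}

To deduce Theorem~\ref{thmB} we need to know that the quantity
$h_\nu(f)-\nu(J)$ in Theorem~\ref{th-limit} is never positive.

\begin{proposition}\label{pr-sign}
Under the hypotheses of Theorem~\ref{thmB}, every $\nu\in\M_f$ with
$\log\rho\in L^1(\nu)$ satisfies $h_\nu(f)\le\nu(J)$.
\end{proposition}

In \cite{AP} this inequality is drawn from Ruelle's inequality \cite{Ru}, which
yields it for measures without negative Lyapunov exponents. We need it for
measures that are not yet known to be weak expanding, so we give a full proof
below.

\subsection{Exponential decay}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that item (2) fails. Then for each $k$ there is $n_k\ge k$ such that
$B_{n_k}(\FF)\cap\bigcap_{i\le k}A_{n_k}(\epsilon_i,\delta_i)$ has volume at
least $e^{-n_k/k}$. Cover $[\min\vfi,\max\vfi]$ by $p$ closed intervals of
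length $\omega$. On a subset $E_k$ of volume at least $e^{-n_k/k}/p$, the
average $S_{n_k}\vfi/n_k$ stays in one of them. Along a subsequence this
interval $I$ is fixed and the measures $\mu_k$ converge to some $\nu$.

For each $i$, Theorem~\ref{th-limit} applies to the sets $E_k$ with $k\ge i$.
It gives $\nu(\Delta_{\delta_i})\le\epsilon_i$ and
$0\le h_\nu(f)-\nu(J)+2K\epsilon_i$. Hence $h_\nu(f)\ge\nu(J)$, and
$\nu\in\FF$ by Proposition~\ref{pr-sign}. But $\nu(\vfi)\in I$, which
contradicts $E_k\subset B_{n_k}(\FF)$.

For item (1), apply item (2) to the pairs $(1/i,\delta)$. If
$\epsilon\le1/k$, then $A_n(\epsilon,\delta)\subset A_n(1/i,\delta)$ for all
$i\le k$. Also $B_n(\EE_{\epsilon,\delta})\subset B_n(\FF)$, because
$\FF=\EE_{0,\delta}\subset\EE_{\epsilon,\delta}$.
\end{proof}

\subsection{Entropy and volume growth}

From now on $\cS$ is non-flat, and we write $x_j=f^j(x)$. The next lemma is the
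usual construction of inverse branches along an orbit; compare
\cite[Section 5]{ABV}.

\begin{lemma}\label{le-pull}
For each $\theta>0$ there is $\kappa_\theta>0$ with the following property.
Suppose that $x_0,\dots,x_{n-1}\notin\cS$, $r>0$ and
\[
r_j:=r\exp\sum_{i=j}^{n-1}\big(\psi(x_i)+\theta\big)
\le\kappa_\theta\rho(x_j)^\gamma\qquad\text{for }0\le j<n.
\]
Then $f^n$ has an inverse branch $g$ on $B(x_n,r)$ such that $f^j\circ g$ takes
values in $B(x_j,r_j)\subset M\setminus\cS$ for $0\le j<n$, and
\[
\|Dg\|\le r_0/r,\qquad|\det Dg|\ge e^{-S_nJ(x)-n\theta}.
\]
\end{lemma}

\begin{proof}
Choose $\kappa_\theta\le2^{-\gamma-1}\kappa$. For $z\notin\cS$, the ball
$B(z,\kappa_\theta\rho(z)^\gamma)$ lies in $\{\rho\ge\rho(z)/2\}$, and $f$ is
injective on it by Lemma~\ref{le-john}. Reducing $\kappa_\theta$, we also have
$\psi\le\psi(z)+\theta$ and $J\le J(z)+\theta$ on this ball. This follows from
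\eqref{S2}, or from uniform continuity if $\cS=\emptyset$.

With $r_n=r$, we thus have $\|Df^{-1}\|\le r_j/r_{j+1}$ on $B(x_j,r_j)$. By
path lifting, the image of this ball contains $B(x_{j+1},r_{j+1})$. Compose the
$n$ resulting inverses.
\end{proof}

\begin{lemma}\label{le-ruelle}
Let $\nu\in\M_f$ with $\log\rho\in L^1(\nu)$. Then $h_\nu(f)<\infty$. If $\nu$
is weak expanding, then $h_\nu(f)\le\nu(J)$.
\end{lemma}

\begin{proof}
By \eqref{S1}, the functions $\psi$ and $J$ are integrable. Let
$\bar\psi=\lim\frac1nS_n\psi$. We prove that
\[
h_\nu(f)\le\nu(J)+N\lambda,\qquad\text{where }
\lambda=\nu(\max\{\bar\psi,0\}).
\]
The entropy of a measure is the integral of the entropies of its ergodic
components \cite[Section 9.6]{VO}, so we may assume that $\nu$ is ergodic. For
$\nu$-almost every $x$, Birkhoff's theorem gives, uniformly in $0\le j<n$,
\[
S_n\psi(x)-S_j\psi(x)\le n\lambda+o(n),\qquad\log\rho(x_j)=o(n),\qquad
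S_nJ(x)=n\nu(J)+o(n).
\]
Fix $\theta>0$ and let $r=e^{-n(\lambda+2\theta)}$. Then
$r_j\le e^{-n\theta+o(n)}$. So for any $s>0$ and all large $n$,
Lemma~\ref{le-pull} applies and $g(B(x_n,r))\subset B(x,n,s)$. It follows that
\[
\Leb B(x,n,s)\ge v\,r^Ne^{-S_nJ(x)-n\theta}.
\]
Letting $n\to\infty$ and then $\theta\to0$, we get
$h_{\Leb}(f,\nu)\le\nu(J)+N\lambda$. Finally, $h_\nu(f)\le h_{\Leb}(f,\nu)$ by
Theorem~\ref{thmA}(1) with $\vfi=0$ and $c=-1$.
\end{proof}

The following closing argument is standard. It uses two hyperbolic times, in
the sense of \cite{ABV}, of a single orbit.

\begin{lemma}\label{le-per}
If $f$ is non-uniformly expanding with slow recurrence, then it has a periodic
orbit outside $\cS$ whose invariant measure $\pi$ satisfies $\pi(J)>0$.
\end{lemma}

\begin{proof}
Let $\theta=c_0/4$, and take the $\delta$ given by slow recurrence for
$\epsilon=\theta/\gamma$. Put $u=\psi+2\theta+\gamma\Delta_\delta$. There is a
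point $x$ whose orbit avoids $\cS$ and for which $S_nu(x)\to-\infty$. So
infinitely many $n$ satisfy $S_nu(x)\le S_ju(x)$ for all $j<n$. Fix
$r\le\kappa_\theta\delta^\gamma$ smaller than the convexity radius of $M$. For
these $n$ and all $j<n$, by \eqref{e-Delta},
\[
r_j\le r\,e^{-\theta(n-j)-\gamma\Delta_\delta(x_j)}
\le\kappa_\theta\rho(x_j)^\gamma .
\]
By compactness there are two such times $k<n$ with $d(x_k,x_n)<r/4$ and
$e^{-\theta(n-k)}<1/4$. Lemma~\ref{le-pull}, applied to $x_k,\dots,x_n$, gives
an inverse branch
\[
g:B(x_n,r)\to B(x_k,r/4)\subset B(x_n,r/2)
\]
of $f^{n-k}$ with $\|Dg\|<1/4$. This contraction has a fixed point $z$. The
orbit of $z$ is periodic and avoids $\cS$, and
$S_{n-k}J(z)=-\log|\det Dg(z)|>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-sign}]
Suppose that $h_\nu(f)>\nu(J)$. By Lemma~\ref{le-ruelle}, the entropy
$h_\nu(f)$ is finite and $\nu$ is not weak expanding. The measure $\pi$ of
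Lemma~\ref{le-per} has $h_\pi(f)=0<\pi(J)$. Since entropy is affine,
$t\nu+(1-t)\pi\in\EE$ for some $0<t<1$. This measure is weak expanding by
hypothesis, and hence so is $\nu$, a contradiction.
\end{proof}

\begin{remark}
If $\delta$ is small, then $\pi(\Delta_\delta)=0$. The limit measure $\nu$ in
the proof of Theorem~\ref{thmB}(1) also has $\nu(\Delta_\delta)=0$. For such
$\delta$, item (1) therefore needs weak expansion only for the elements of
$\EE_{0,\delta}$, which is contained in every $\EE_{\epsilon,\delta}$.
\end{remark}

\end{document}
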